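\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Supercuspidality in non-defining characteristics via cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fintzen's theorem that a mod-$\ell$ representation of a $p$-adic group obtained from Yu's construction can be supercuspidal only if the representation of a finite reductive group in its input is supercuspidal. The earlier proofs rely on the theory of covers or on second adjointness. We use neither. Instead we integrate a cusp form over a horocycle through a farthest point of its support.
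\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC2020: 22E50, 20C20}
\footnotetext{Keywords: $\ell$-modular representations, supercuspidal representations, Yu's construction, cusp forms, Bruhat--Tits buildings}}

\section{Introduction}

Over an algebraically closed field of characteristic $\ell\neq p$, a cuspidal irreducible representation of a $p$-adic group may still be a subquotient of a properly parabolically induced representation. Those that are not are called supercuspidal. Yu's construction (\cite{Yu}), adapted to such coefficients in \cite{Fi-mod-ell}, produces a cuspidal irreducible representation $\pi$ from an input that includes a cuspidal representation $\rho$ of (an extension of) a finite reductive group. Fintzen \cite{Fi-sc} proved that if $\pi$ is supercuspidal, then so is $\rho$. This paper gives a simpler proof of that result (Theorem~\ref{Thm-main}) in the same generality.

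We know of two earlier proofs. Henniart and Vign\'eras \cite{HV}, who also proved the converse, use injective hulls and second adjointness. Second adjointness has since been established in general by Dat, Helm, Kurinczuk and Moss \cite{DHKM}, using the work of Fargues and Scholze. Fintzen constructs a cover attached to a suitable Levi subgroup and a generic embedding of buildings, and then applies a theorem of Blondel \cite{Blondel}. To verify the cover property she carries over to characteristic $\ell$ the proof of the injectivity theorem for Jacquet functors of Kim and Yu \cite[Theorem~6.3]{KY}. That proof rests on \cite[Proposition~6.7]{MP}, which rests on a theorem of Howlett and Lehrer \cite{HL}. (Under further hypotheses on $p$, Dat and Fintzen \cite{DF} have recently constructed equivalences with depth-zero categories, but they leave the compatibility of these equivalences with parabolic induction to future work.)

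Our proof needs none of these results. If $\rho$ is not supercuspidal, then $\pi$ is a subquotient of a representation $V$ compactly induced from a character of a pro-$p$ group. We do not identify $V$ with a parabolically induced representation. We only show that $V$ contains no non-zero cusp form, so that it embeds into a sum of such representations. For this we let a hypothetical cusp form select the parabolic subgroup: a farthest point of its support gives a direction in the building, and the integral over the corresponding unipotent radical has exactly one non-zero term (Lemma~\ref{Lemma-key}). Besides basic Bruhat--Tits theory, we use Yu's intertwining theorem for generic characters and the Schr\"odinger model of the Weil representation. Both already enter the proof that $\pi$ is irreducible.

The passage from the point of the input to a nearby point follows \cite{Fi-sc}, and the statement of Lemma~\ref{Lemma-Weil}, which we prove below, is \cite[Lemma~4(a)]{Fi-sc}. Comparing Iwahori decompositions along a line in the building is a technique of \cite{MP,KY,Fi-Yu}. Looking at a farthest point of the support is a familiar device for horocycle transforms on trees; see \cite{CCC} for these transforms and \cite[Lemma~8.1]{Helgason} for the classical support theorem.

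\section{The main theorem and its corollaries}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residual characteristic $p$. We use the same letter for an $F$-group and its group of $F$-points. Representations are smooth, with coefficients in an algebraically closed field $R$ of characteristic $\ell\neq p$. As in \cite{Fi-sc}, an irreducible representation is \emph{supercuspidal} if it is not a subquotient of $\Ind_P^G\sigma$ for any proper parabolic subgroup $P$ and any representation $\sigma$ of its Levi quotient. The same definition applies to finite reductive groups.

We fix an input $((G_i)_{1\le i\le n+1},x,(r_i)_{1\le i\le n},\rho,(\phi_i)_{1\le i\le n})$ as in \cite[Section~2.2]{Fi-mod-ell} and put $H=G_{n+1}$. In particular, $G=G_1\supseteq\dots\supseteq G_{n+1}$ are twisted Levi subgroups, $x$ is a point in the building of $H$, and $r_1>\dots>r_n>0$. The character $\phi_i$ of $G_{i+1}$ has depth $r_i$, and it is $G_i$-generic relative to $x$ if $G_i\ne G_{i+1}$. For $n>0$ the prime $p$ is odd and the $G_i$ split over a tamely ramified extension. For $n=0$ there is no condition on $G$ or $p$.

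Let $H_{[x]}$ be the stabilizer in $H$ of the image $[x]$ of $x$ in the reduced building of $G$. Then $\rho$ is an irreducible representation of $H_{[x]}/H_{x,0+}$. Its restriction to the finite reductive group $H_{x,0}/H_{x,0+}$ is semisimple and cuspidal, and is called supercuspidal if its irreducible constituents are. The characters $\phi_i$ determine a representation $\kappa$, recalled below, of
\[
\wt K=(G_1)_{x,\frac{r_1}2}\cdots(G_n)_{x,\frac{r_n}2}H_{[x]}.
\]
We inflate $\rho$ to $\wt K$. By \cite[Theorem~3.1]{Fi-mod-ell} (see \cite{HV} for $n=0$), the representation $\pi=\cind_{\wt K}^G(\rho\otimes\kappa)$ is irreducible and cuspidal.

\begin{Thm}[{\cite[Theorem~1]{Fi-sc}}]\label{Thm-main}
If $\pi$ is supercuspidal, then $\rho$ restricts to a supercuspidal representation of $H_{x,0}/H_{x,0+}$.
\end{Thm}

We recall the two consequences drawn in \cite{Fi-sc}. They play no role in the proof.

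\begin{Cor}\label{Cor-iff}
The representation $\pi$ is supercuspidal exactly when $\rho$ restricts to a supercuspidal representation of $H_{x,0}/H_{x,0+}$.
\end{Cor}
\begin{proof}
The converse of Theorem~\ref{Thm-main} is contained in \cite[Theorem~6.10 and \S6.4.2]{HV}.
\end{proof}

\begin{Cor}
If $G$ is tamely ramified and $p$ is prime to the order of its absolute Weyl group, then every supercuspidal irreducible representation of $G$ comes from an input in which $\rho$ has supercuspidal restriction to $H_{x,0}/H_{x,0+}$.
\end{Cor}
\begin{proof}
It comes from some input by \cite[Theorem~4.1]{Fi-mod-ell}, and Theorem~\ref{Thm-main} applies.
\end{proof}

\section{Proof of Theorem \ref{Thm-main}}

We first recall Yu's groups and characters and two of their known properties (Lemmas~\ref{Lemma-Yu} and~\ref{Lemma-Weil}). The new step is Lemma~\ref{Lemma-key}. The representation $\rho$ appears only at the end.

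Let $d$ be the usual $G$-invariant metric on the reduced building of $G$, for which geodesics are unique. Let $\cB$ be the image of the building of $H$ in it. From now on we write $x$ for $[x]$. For $z\in\cB$ with stabilizer $H_z$ in $H$, set
\begin{align*}
K_z^+&=(G_1)_{z,\frac{r_1}2+}\cdots(G_n)_{z,\frac{r_n}2+}H_{z,0+}, & K_z&=K_z^{0+}H_{z,0},\\
K_z^{0+}&=(G_1)_{z,\frac{r_1}2}\cdots(G_n)_{z,\frac{r_n}2}H_{z,0+}, & \wt K_z&=K_z^{0+}H_z .
\end{align*}
These groups fix $z$, and $\wt K_x=\wt K$. As in \cite[\S2]{Yu}, the group $(G',G'')_{z,(r,s)}$ has depth $r$ along $G'$ and depth $s$ along the other roots of $G''$. Put
\[
J_{i,z}=(G_{i+1},G_i)_{z,(r_i,\frac{r_i}2)},\qquad J_{i,z}^+=(G_{i+1},G_i)_{z,(r_i,\frac{r_i}2+)},
\]
so that $K_z^{0+}=J_{1,z}\cdots J_{n,z}H_{z,0+}$. Let $\hat\phi_{i,z}$ be the character of $(G_{i+1})_{z,0+}\,(G_{i+1},G)_{z,(r_i+,\frac{r_i}2+)}$ that equals $\phi_i$ on the first factor and is trivial on the second. Let $\theta_z$ be the character $\prod_i\hat\phi_{i,z}$ of $K_z^+$; it is trivial if $n=0$. These objects depend $H$-equivariantly on $z$, and $K_z$ normalizes the pair $(K_z^+,\theta_z)$ (\cite[\S4]{Yu}).

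Any two points of $\cB$ lie in the apartment of a maximal split torus $S$ of $H$. Let $z$ be a point of such an apartment and let $\lambda\in X_*(S)\otimes\bR$. The weights of $S$ that are positive, zero and negative on $\lambda$ define subgroups $U$, $M$ and $\bar U$ of $G$. The parabolic subgroups $P=MU$ and $\bar P=M\bar U$ are proper if and only if $z+\lambda\neq z$, and each element of $U$ fixes $z+t\lambda$ for large $t$. Each of the pro-$p$ groups above is the product of its intersections with $U$, $M$ and $\bar U$, and these intersections can be computed factor by factor and root by root (\cite[6.4.9 and 6.4.48]{BT}; see \cite[4.3]{KY} for the descent from a splitting field). This has the following standard consequences.

\begin{enumerate}[(a)]
\item We have $\wt K_z\cap U=K_z\cap U=(J_{1,z}\cap U)\cdots(J_{n,z}\cap U)(H_{z,0}\cap U)$.
\item As $t$ grows, $K^+_{z+t\lambda}\cap U$ increases and $K^+_{z+t\lambda}\cap\bar P$ decreases. For small $t>0$,
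\[
K_z^+(K_z\cap U)=K^+_{z+t\lambda}\subset K_{z+t\lambda}\subset K_z
\qquad\text{and}\qquad K_{z-t\lambda}\cap U\subset K_z^+ .
\]
\item The characters $\phi_i$, $\hat\phi_{i,z}$ and $\theta_z$ are trivial on the elements of $U$ and of $\bar U$ in their domains. The group $K^+_{z+t\lambda}\cap M$ and the restriction of $\theta_{z+t\lambda}$ to it do not depend on $t$.
\end{enumerate}

For (a), let $u\in\wt K_z\cap U$. Choose $k\in K_z^{0+}$ with $ku\in H$, and write $k=\bar p u'$ with $\bar p\in\bar P$ and $u'\in K_z^{0+}\cap U$. The group $H$ is the centralizer of a torus that normalizes $\bar P$ and $U$, so the uniqueness of the factorization $ku=\bar p\cdot u'u$ gives $u'u\in H\cap U$. As $u'u$ fixes $z$, it lies in $H_{z,0}$. For (c), conjugation by $S$ moves any element of $G_{i+1}\cap U$ or $G_{i+1}\cap \bar U$ into the open kernel of $\phi_i$. The rest follows from the definition of $\hat\phi_{i,z}$, since translation by $t\lambda$ does not change the filtrations inside $M$.

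We say that a function $f\colon G\to R$ has \emph{type $(z,y)$} if $f(kgk')=\theta_z(k)f(g)\theta_y(k')$ for all $k\in K_z^+$, $g\in G$ and $k'\in K_y^+$.

\begin{Lemma}[Yu]\label{Lemma-Yu}
For every $z\in\cB$, a function of type $(z,z)$ is supported in $K_zHK_z$.
\end{Lemma}
\begin{proof}
Genericity relative to $x$ implies genericity relative to $z$ (cf.\ \cite[6.1, Remark]{KY}). Indeed, for $\lambda=z-x$, both $\phi_i$ and the generic element representing it are trivial along $U$ and $\bar U$, and the filtrations of $G_{i+1}\cap M$ at $x$ and $z$ agree. So \cite[Theorem~9.4]{Yu} applies at $z$. It says that an element of $G_i$ that intertwines $\hat\phi_{i,z}|_{J_{i,z}^+}$ lies in $J_{i,z}G_{i+1}J_{i,z}$. (This character takes values in the $p$-th roots of unity, so the coefficient field is irrelevant.)

An element of the support intertwines $\theta_z$. On $J_{i,z}^+$, the character $\theta_z$ is the product of $\hat\phi_{i,z}$ and the character $\prod_{j<i}\phi_j$ of $G_i$. Hence an element of $G_i$ that intertwines $\theta_z$ lies in $K_zgK_z$ for some $g\in G_{i+1}$, and $g$ again intertwines $\theta_z$. The lemma follows by induction on $i$.
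\end{proof}

Recall that $\kappa$ acts on a tensor product of $n$ spaces (\cite[Section~2.5]{Fi-Yu}, \cite[Section~2.3]{Fi-mod-ell}). The $i$-th one is the Weil--Heisenberg representation attached to the symplectic $\bF_p$-space $W_i=J_{i,x}/J_{i,x}^+$. On it, $J_{i,x}$ acts irreducibly through Yu's special homomorphism to the Heisenberg group $W_i\times\bF_p$, the other $J_{j,x}$ act by $\hat\phi_{i,x}$, and $H_x$ acts by $\phi_i$ times the Weil representation of $\Sp(W_i)$. Thus $\kappa$ is irreducible on $K_x^{0+}$, and $K_x^+$ acts by $\theta_x$.

\begin{Lemma}\label{Lemma-Weil}
For $z=x$ and any $\lambda$ as above, $\kappa$ has a non-zero vector fixed by $K_x\cap U$.
\end{Lemma}
\begin{proof}
By (a) and (c), it suffices to find a non-zero vector in the $i$-th Weil--Heisenberg representation that is fixed by $J_{i,x}\cap U$ and by the pro-$p$ group $Q=H_{x,0}\cap U$. The special homomorphism is the restriction of one over a splitting field that sends root groups to elements with second coordinate $0$ (\cite[Proposition~11.4]{Yu}; see also \cite[Section~3]{Fi-Yu}). Since $U$ contains no pair of opposite roots, $J_{i,x}\cap U$ has image $W^+\times\{0\}$ for a totally isotropic subspace $W^+$, which is $Q$-stable. Let $L\supset W^+$ be a maximal $Q$-stable totally isotropic subspace. Then $L$ is Lagrangian, because otherwise $Q$ would fix a non-zero vector of $L^\perp/L$. The vectors fixed by $L\times\{0\}$ form a line, on which the stabilizer of $L$ in $\Sp(W_i)$ acts by a character of order at most two (\cite[Theorem~2.4]{Gerardin}, \cite[Lemma~3.2]{Fi-mod-ell}). As $p$ is odd, $Q$ acts trivially on this line.
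\end{proof}

Since $\ell\ne p$, pro-$p$ groups and unipotent radicals carry $R$-valued Haar measures for which compact open subgroups have non-zero volume. In an integral over a pro-$p$ group we take the total volume to be $1$. A \emph{cusp form} is a locally constant, compactly supported function $f\colon G\to R$ such that
\[
\int_U f(gug')\,du=0
\]
for all $g,g'\in G$ and the unipotent radical $U$ of every proper parabolic subgroup. The space of cusp forms is stable under left and right translation. Define
\[
\Sigma=\Big\{z\in\cB\ \Big|\ \int_{K_z^+}f(k)\theta_z(k)^{-1}\,dk\neq0\text{ for some cusp form }f\Big\}.
\]

\begin{Lemma}\label{Lemma-key}
The set $\Sigma$ contains no segment of positive length.
\end{Lemma}
\begin{proof}
Suppose it does. Among all points of all such segments, choose $y$ with $[K_y:K_y^+]$ minimal. Averaging on both sides yields a non-zero cusp form $f_0$ of type $(y,y)$. Choose $g_0$ in its compact support with $d(y,g_0y)$ maximal. By Lemma~\ref{Lemma-Yu} we have $g_0=k_1hk_2$ with $k_1,k_2\in K_y$ and $h\in H$. Put $z=h^{-1}y$ and $f(g)=f_0(k_1hgk_2)$. Then $f$ is a cusp form of type $(z,y)$ with $f(1)\neq0$, and
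\begin{equation}\label{eq-farthest}
d(z,gy)\le d(z,y)\quad\text{whenever } f(g)\neq0 .
\end{equation}
If $z\neq y$, let $\lambda=z-y$. If $z=y$, choose $\lambda$ such that $[z-\lambda,z]$ is a segment of positive length in $\Sigma$. In both cases $\lambda$ defines a proper parabolic subgroup $P=MU$. We show that $\int_Uf(u)\,du\neq0$, which is a contradiction.

\emph{Step 1: if $u\in U$ and $f(u)\ne0$, then $uz=z$.} Choose $t>0$ such that $u$ fixes $v=z+t\lambda$. Since $z\in[y,v]$, the inequality \eqref{eq-farthest} gives
\[
d(uy,z)+d(z,v)\le d(y,z)+d(z,v)=d(y,v)=d(uy,v).
\]
So $z$ lies on the geodesic $[uy,v]=u[y,v]$. The point $uz$ lies on it too, at the same distance from $v$. Hence $uz=z$.

\emph{Step 2: $K_z\cap U=K_z^+\cap U$.} Let $w\in[y,z]$. By (b) and (c), the group $K_w^+\cap\bar P$ lies in $K_y^+$, and $\theta_w=\theta_y$ on it. As $K_w^+=(K_w^+\cap U)(K_w^+\cap\bar P)$, we obtain
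\begin{equation}\label{eq-average}
f_w(g):=\int_{K_w^+}f(gk)\theta_w(k)^{-1}\,dk=\int_{K_w^+\cap U}f(gu)\,du .
\end{equation}
Moreover $K_w^+\cap U\subset K_z^+\cap U\subset\ker\theta_z$, so $f_w(1)=f(1)\neq0$ and $w\in\Sigma$. Thus $[z-\lambda,z]\subset\Sigma$ in both cases. Now let $z'=z-t\lambda$ with $t>0$ small. By (b) applied to $-\lambda$,
\[
K_z^+\subset K_{z'}^+\subset K_{z'}\subset K_z .
\]
The index $[K_z:K_z^+]=[K_y:K_y^+]$ is minimal, so $K_{z'}=K_z$. By (b) again, $K_z\cap U=K_{z'}\cap U\subset K_z^+$.

\emph{Step 3: the integral.} Let $u\in U$ with $f_z(u)\neq0$. Then $u$ fixes $z$ by \eqref{eq-average} and Step~1. Since $f_z$ has type $(z,z)$, Lemma~\ref{Lemma-Yu} gives $u\in K_zHK_z$. Together these imply $u\in\wt K_z$, so $u\in K_z^+\cap U$ by (a) and Step~2. On this group $f_z$ is constant with value $f(1)$. Therefore
\[
\int_Uf(u)\,du=\int_Uf_z(u)\,du=\vol(K_z^+\cap U)\,f(1)\neq0 .\qedhere
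\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Write $\mathsf G=H_{x,0}/H_{x,0+}=K_x/K_x^{0+}$. Suppose that an irreducible constituent $\rho_1$ of $\rho|_{\mathsf G}$ is a subquotient of a representation induced from a proper parabolic subgroup $\mathsf{MU}$ of $\mathsf G$. Every representation of $\mathsf M$ is a quotient of a sum of regular representations, so $\rho_1$ is a subquotient of $\Ind_{\mathsf U}^{\mathsf G}1$. Choose an apartment through $x$ and a cocharacter $\lambda$ such that $\mathsf U$ is the image of $H_{x,0}\cap U$, and let $N=K_x^{0+}(K_x\cap U)$ be the preimage of $\mathsf U$ in $K_x$. By Frobenius reciprocity $\rho$ is a quotient of $\cind_{K_x}^{\wt K}\rho_1$, and hence a subquotient of $\cind_N^{\wt K}1$.

Let $y=x+t\lambda$ with $t>0$ small. By (b) and (c), we have $K_y^+=K_x^+(K_x\cap U)\subset N$, and $\theta_y$ is the extension of $\theta_x$ that is trivial on $K_x\cap U$. By Lemma~\ref{Lemma-Weil}, the irreducible representation $\kappa|_N$ contains $\theta_y$, so it is a quotient of $\cind_{K_y^+}^N\theta_y$. Inducing to $\wt K$ gives a surjection
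\[
\cind_{K_y^+}^{\wt K}\theta_y\twoheadrightarrow\cind_N^{\wt K}(\kappa|_N)\simeq\big(\cind_N^{\wt K}1\big)\otimes\kappa .
\]
The target has $\rho\otimes\kappa$ as a subquotient. Hence $\pi$ is a subquotient of $V=\cind_{K_y^+}^G\theta_y$.

The pair $(K_y^+,\theta_y)$ is the same for all small $t>0$, and $x+\lambda\ne x$ because $\mathsf U\neq1$. So $y\notin\Sigma$ by Lemma~\ref{Lemma-key}. Consequently every cusp form in $V$ vanishes at $1$, and therefore, by right translation, everywhere.

Finally, let $P'=M'U'$ run through representatives of the finitely many conjugacy classes of proper parabolic subgroups of $G$, and consider the map
\[
V\longrightarrow\bigoplus_{P'}\Ind_{P'}^G(V_{U'})
\]
given by Frobenius reciprocity, where $V_{U'}$ is the space of coinvariants and induction is unnormalized. If $f$ is in the kernel, then all right translates of $f$ vanish in every $V_{U'}$. They are then killed by the $U'$-invariant linear forms $\varphi\mapsto\int_{U'}\varphi(gu)\,du$ for $g\in G$. So $f$ is a cusp form, and $f=0$. Thus the map is injective, and the irreducible representation $\pi$ is a subquotient of some $\Ind_{P'}^G(V_{U'})$. Hence $\pi$ is not supercuspidal.
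\end{proof}

\end{document}
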